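\documentclass{amsart}
\usepackage{array,amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[lemma]{Example}
\newtheorem{Remark}[lemma]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\O{\mathcal O}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fo{\mathfrak o}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Lie{\operatorname{Lie}}
\def\Fil{\operatorname{Fil}}
\def\Gal{\operatorname{Gal}}
\def\Im{\operatorname{Im}}
\def\CM{\mathrm{CM}}
\def\dR{\mathrm{dR}}
\def\gen#1{\langle #1\rangle}
\def\M#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\wt{\widetilde}

\begin{document}

\title[Hypergeometric functions at CM-points]{Special values of hypergeometric functions at CM-points: all discriminants and all places}
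\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11G15; secondary 11G18, 11S80, 14F30, 33C05}

\begin{abstract}
Yang evaluated the hypergeometric series attached to the Shimura curve $X_0^6(1)/W_6$ at $21$ rational CM-points and conjectured $7$-adic analogues at eight of them. We evaluate these series at CM-points of arbitrary discriminant, in every completion in which the point lies inside the disc of convergence. The formula has the same shape at infinity and at every supersingular prime $p$, including $2$, $3$, and the ramified primes. It is exact up to roots of unity and powers of $p$. As a consequence, we prove Yang's conjecture, after correcting one sign.
\end{abstract}

\maketitle

\begin{section}{Introduction}

Let $\O$ be a maximal order in the quaternion algebra $B$ of discriminant $6$ over $\Q$, and let $X=X_0^6(1)/W_6$ be the full Atkin-Lehner quotient of its Shimura curve. Let $s$ be the Hauptmodul of $X$ equal to $0$, $1$, $\infty$ at the CM-points of discriminants $-4$, $-24$, $-3$. Since $X$ has no cusps, the role of $q$-expansions is played by hypergeometric series centered at the point of discriminant $\delta=-4$ or $-3$. We treat the two centers together, with the following notation.
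$$ \extrarowheight4pt
\begin{array}{c|ccccc} \hline\hline
\delta & e & x & z & F(x) & H(x) \\ \hline
-4 & 4 & s & 16x/27 & {}_2F_1(\frac1{24},\frac5{24};\frac34;x)
 & {}_3F_2(\frac13,\frac12,\frac23;\frac34,\frac54;x) \\
-3 & 6 & 1/s & 27x/16 & {}_2F_1(\frac1{24},\frac7{24};\frac56;x)
 & {}_3F_2(\frac14,\frac12,\frac34;\frac56,\frac76;x) \\[3pt] \hline\hline
\end{array}
$$
The coefficient of $z^n$ in $H$ is
$$
 \frac{(3n)!\,(2n)!^2}{(4n+1)!\,n!^3}\qquad\text{or}\qquad
 \frac{(4n)!\,(3n)!\,(2n)!}{(6n+1)!\,n!^3},
$$
respectively. Hence the open disc of convergence $\mathcal D_v$ of $H$ is $|x|<1$ for $v=\infty$ and $|z|_p<1$ for every prime $v=p$.

Yang \cite[Theorem 1]{Yang} showed that the complex values of $F$ and $H$ at CM-points are algebraic multiples of products of Gamma values. With Borcherds forms and Schofer's formula, he found the algebraic factors for $21$ fundamental discriminants whose CM-point is rational \cite[Theorem 2]{Yang}. He also gave a method for certain other class groups and carried it out for $d=-276$. He asked whether the integrality visible in his tables can be derived from the moduli interpretation \cite[Remark 2]{Yang}, and he conjectured eight pairs of $7$-adic evaluations \cite[Remark 4]{Yang}. In this paper we prove one formula for all CM-points and all places, and deduce both the integrality and the conjecture.

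Regard $\Qb$ as a subfield of $\Qb_\infty=\C$ and of each $\Qb_p$. Square roots of positive integers are positive, and those of negative integers have positive imaginary part. Write $\alpha\doteq\beta$, or $\alpha\doteq_\infty\beta$, if $\alpha$ is $\beta$ times a root of unity. Write $\alpha\doteq_p\beta$ if $\alpha$ is $\beta$ times a root of unity and a rational power of $p$. For nonzero numbers this means $\log_p\alpha=\log_p\beta$, where $\log_p$ is Iwasawa's logarithm. Rational powers are unambiguous modulo these relations. If $\fc$ is a fractional ideal of an imaginary quadratic field and $\fc^n=(\alpha)$, put $[\fc]=\alpha^{1/n}$. This is well defined up to $\doteq$.

Let $d=d_0f^2<0$, with $d_0$ fundamental and $D=|d_0|$. Let $\chi$, $h$, $\mu$ be the character, the class number, and the number of roots of unity of $K=\Q(\sqrt d)$, and put $\chi(\infty)=0$. For a place $v$ with $\chi(v)\ne1$, set
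$$
 \varpi_{d,v}=\frac1{\sqrt{|d|}}
 \prod_{\ell^n\|f}\ell^{\frac{(1-\chi(\ell))(1-\ell^{-n})}{2(\ell-\chi(\ell))(1-\ell^{-1})}}
 \prod_{j=1}^{D-1}\Gamma_v\left(\frac jD\right)^{\frac{\chi(j)\mu}{4h(1-\chi(v))}}.
$$
Here $\Gamma_\infty=\Gamma$, and $\Gamma_p$ is Morita's function on $\Z_p$. For $y\notin\Z_p$, $\Gamma_p(y)$ is any number whose logarithm is Diamond's log gamma function $G_p(y)$ \cite{Diamond}. Thus $\varpi_{d_0,\infty}$ is the number $\omega_{d_0}$ of \cite{Yang}.

Our first theorem describes the factor that is common to all places. We let $\CM(d)$ denote the set of values of $x$ at the CM-points of discriminant $d$.

\begin{Theorem} \label{theorem: N}
For each finite $x\in\CM(d)$, the number $N(x)$ defined in \eqref{equation: N} lies in $\Q(x)^\times\otimes\Q$ and satisfies
$$
 N(\sigma x)\doteq\sigma N(x),\qquad |N(x)|_p=\max(1,|z|_p)^{-1}
$$
for all $\sigma\in\Gal(\Qb/\Q)$ and all primes $p$. Thus $N(x)$ generates the denominator ideal of $z$. If $x$ is rational, it is the denominator of $z$.
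\end{Theorem}

The other factors come from a quaternion order. Let $x\in\CM(d)$ be a nonzero point of $\mathcal D_v$, where $v$ does not split in $\Q(\sqrt\delta)$, and let $A$ be the corresponding abelian surface. Let $R$ be the ring of $\O$-endomorphisms of $H_1(A,\Z)$ if $v=\infty$, and of the reduction of $A$ if $v=p$. We shall see that moving $x$ to $0$ inside $\mathcal D_v$ does not change $R$. Hence $R$ contains two complex multiplications $\lambda$ and $\epsilon$, acting as $\sqrt d$ and $\sqrt\delta$ on the Lie algebras of the surfaces at $x$ and $0$. Put
$$
 a=-\frac{\lambda\epsilon+\epsilon\lambda}2,\qquad m=\frac{|a^2-d\delta|}{24}.
$$
Both are integers. Define an ideal $\fa$ of $K=\Q(\lambda)$ by the equality $\fo_K\cdot\epsilon/2=\fa R$ in the one-dimensional left $K$-space $(R\otimes\Q)/K$. Exchanging $\lambda$ and $\epsilon$, define an ideal $\fb$ of $\Q(\sqrt\delta)$. Both ideals are integral and have norm $m$, up to a power of $p$ when $v=p$.

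\begin{Theorem} \label{theorem: main}
Let $v$ be any place and let $x\in\CM(d)$ be a nonzero point of $\mathcal D_v$. Sum the series in $\Qb_v$. In the statements about $F$, assume that $x$ also lies in the open disc of convergence of $F$, which is automatic unless $v=2$ or $3$.
\begin{enumerate}
\item If $v$ does not split in $\Q(\sqrt\delta)$, then it does not split in $K$, and
\begin{align*}
 H(x)&\doteq_v N(x)^{1/12}\,z^{-1/e}\,[\fa]\,\varpi_{d,v}^2,\\
 F(x)^2&\doteq_v N(x)^{1/12}\,\frac{a+\sqrt{d\delta}}{2|\delta|}\,
 \frac{[\fa]}{[\fb]}\,\frac{\varpi_{d,v}^2}{\varpi_{\delta,v}^2}.
\end{align*}
The case $m=0$ can occur only if $v=p$ and $d=\delta p^{2k}$. In that case $H(x)=0$, and the factor $[\fa]/[\fb]$ is to be omitted.
\item If $v=p$ splits in $\Q(\sqrt\delta)$, then $d=\delta p^{2k}$, $H(x)=0$, and
$$
 F(x)\doteq N(x)^{1/24}\pi_p^{-k},
$$
where $\pi_p$ is an integer of norm $p$ in $\Q(\sqrt\delta)$ with $|\pi_p|_p=1$.
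\end{enumerate}
\end{Theorem}

For $v=\infty$ we have $R\simeq\O$, and $\lambda$, $\epsilon$ are given by the optimal embeddings at the two points. If moreover $x$ is rational and $N$ is the denominator of $z$, taking absolute values gives the equalities
\begin{equation} \label{equation: rational}
 H(x)=N^{1/12}|z|^{-1/e}\sqrt m\,\varpi_{d,\infty}^2,\qquad
 F(x)^2=N^{1/12}\frac{a+\sqrt{d\delta}}{2|\delta|}\frac{\varpi_{d,\infty}^2}{\omega_\delta^2}.
\end{equation}
These are closed forms for the two tables in \cite[Theorem 2]{Yang}.

At $v=7$ we obtain Yang's conjecture. For fundamental $d$, put
$$
 g_d=\prod_{j=1}^{D-1}\Gamma_7(j/D)^{\chi(j)},\qquad \omega_{d,7}=g_d^{\mu/8h}.
$$

\begin{Theorem} \label{theorem: 7-adic}
Let $\delta=-4$. For suitable choices of the roots, the $7$-adic equalities
$$
 F(x)=A_1\frac{\omega_{d,7}}{\omega_{-4,7}},\qquad H(x)=A_2\,\omega_{d,7}^2,
 \qquad\text{where }A_1=A_0\sqrt{\frac{b+\sqrt{|d|}}{|d|}},
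$$
hold with the following data.
$$ \small\extrarowheight4pt
\begin{array}{r|cccc} \hline\hline
d & z=16x/27 & b & A_0 & A_2\\ \hline
-120 & -2^47^4/(3^65^3) & 6 & \sqrt[8]{-45} & 3/(8\sqrt2)\\
-43 & -3^47^4/(2^65^6) & 1 & \sqrt[4]{-10} & -100/129\\
-88 & 2^43^47^4/(5^611^3) & 2 & \sqrt[8]{275} & 25/(24\sqrt2)\\
-312 & 2^47^423^4/(3^35^611^6) & 12 & \sqrt[8]{-9075} & -3025/2392\\
-148 & 2^63^47^411^4/(5^617^6) & 8 & \sqrt[4]{85} & -7225/9768\\
-232 & -2^43^47^411^419^4/(5^623^629^3) & 8 & \sqrt[8]{383525} & 13225/5016\\
-708 & 2^{12}7^411^447^459^2/(3^35^617^629^6) & 6 & \sqrt[8]{-18228675}
 & \frac{6076225}{244024\sqrt{-59}}\\
-163 & -3^87^419^423^4/(2^65^611^617^6) & 11 & \sqrt[4]{1870}
 & -\frac{3496900}{641079}\\[3pt] \hline\hline
\end{array}
$$
\end{Theorem}

After simplifying radicals, this is the table in \cite[Remark 4]{Yang}, with one exception. For $d=-88$, the entry there amounts to $A_0=\sqrt[8]{-275}$, and with that sign the identity fails for every choice of roots.

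\begin{Remark}
We do not give a closed formula for the root of unity and the power of $p$ hidden in $\doteq_p$. In any given case they are determined by finitely many terms of the series, as in the proof of Theorem \ref{theorem: 7-adic}. For irrational $x$, Theorem \ref{theorem: N} fixes $N(x)$ up to a rational power of a unit of $\Q(x)$. Remark \ref{remark: unit} gives an algebraic formula that removes this ambiguity, whatever the class group.
\end{Remark}

\begin{Remark}
Several of our tools are due to others. The passage from Fermat curves to CM periods goes back to Gross \cite{Gross}, and its $p$-adic form to Ogus \cite{Ogus} and Coleman \cite{Coleman}. Kashio \cite{Kashio} normalizes Coleman's formula by complex periods so that only roots of unity remain, as we do. For general CM motives, see Kahn and Otsubo \cite{Kahn-Otsubo}. The formulation in \cite{Kashio} excludes $p=2$, so we prove the case of Coleman's formula that we need, by the method of Katz \cite{Katz}.

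The use of a supersingular reduction as a substitute for the Betti lattice is due to Andr\'e \cite{Andre}, who applied it to the Legendre family. Algebraic $p$-adic values of hypergeometric series were found by Beukers \cite{Beukers}. The integer $m$ is of the kind introduced by Gross and Zagier \cite{Gross-Zagier}. Faltings heights of CM-points on Shimura curves were computed in \cite{KRY}, and the scaling $16/27$ occurs in \cite{Baba-Granath}. What we add is a normalization of periods that behaves in the same way at all places, and the evaluations that follow from it.
\end{Remark}
\end{section}

\begin{section}{Realization of hypergeometric functions in de Rham homology}

Fix an embedding $\iota:B\to M(2,\R)$. The curve $X_0^6(1)$ classifies abelian surfaces with an action of $\O$, and a point $\tau$ of the upper half-plane gives $A_\tau=\C^2/\iota(\O)\binom\tau1$. Isogenies between such surfaces will commute with $\O$. An Atkin-Lehner involution keeps the surface and composes the action with an automorphism of $\O$. It therefore changes none of the objects defined below.

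For a family in characteristic zero, consider the Hodge sequence $0\to\Fil\to H_1^{\dR}\to\Lie\to0$ and put
$$
 \cE=\End_\O(H_1^{\dR}),\qquad \cL=\operatorname{Hom}_\O(\Lie,\Fil)\subset\cE.
$$
The geometric fibres of $\cE$ are $2\times2$ matrix algebras, whose trace we denote by $\tr$, and $\cL$ is a line bundle. If $\xi$ is a section of $\cL$, its Gauss-Manin derivative $\nabla\xi$ preserves $\Fil$ and acts on $\Lie$ as multiplication by a $1$-form. This defines the Kodaira-Spencer map $\cL\to\Omega^1$.

For $A_\tau$, we have $H_1^{\dR}=M(2,\C)$, with the map $Z\mapsto Z\binom\tau1$ to $\Lie$. Also $\cE=M(2,\C)$, a matrix acting by right multiplication with its adjugate. Constant matrices are horizontal, and $\cL$ is spanned by
$$
 \nu(\tau)=\M\tau{-\tau^2}1{-\tau}.
$$
Since $\nu'(\tau)\binom\tau1=-\binom\tau1$, the image of $\nu(\tau)$ in $\Omega^1$ is $d\tau$. We may thus identify $\cL$ with $\Omega^1$. Note that $\tr(\nu(\tau)\overline{\nu(\tau)})=4(\Im\tau)^2$.

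Let $A/\Qb$ have discriminant $d$, that is, let $\End_\O(A)$ be the quadratic order $\fo_d$. This order acts on $\Lie A$ by scalars, and we use this action to embed it in $\Qb$. If $\lambda$ is the endomorphism $\sqrt d$, then $\cL_A$ consists of the solutions of
\begin{equation} \label{equation: eigenline}
 \xi\lambda=-\lambda\xi=\sqrt d\,\xi.
\end{equation}
Let $\cL_A^*$ be the line defined in the same way with $-\sqrt d$.

We now pass to a cover of $X$. Add a full level structure of prime level at least $5$, different from the place under consideration. Take a connected component over $\Qb$, and adjoin $u=x^{1/e}$ and $\sqrt{1-x}$ to its function field. Call the resulting smooth projective curve $Y$. The second step is \'etale where $x\ne\infty$, since the elliptic points $x=0$ and $x=1$ have orders $e$ and $2$. Put
$$
 \theta=\frac{du}{\kappa\sqrt{1-x}},\qquad
 \kappa=\begin{cases}27^{1/4},&\text{if }\delta=-4,\\ 16^{1/6},&\text{if }\delta=-3.\end{cases}
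$$
This section generates $\cL$ where $x\ne\infty$.

\begin{Proposition} \label{proposition: realization}
Let $y_0\in Y$ be a point with $u=0$, let $A_0$ be its surface, and let $\epsilon$ be the endomorphism $\sqrt\delta$. Let $\theta_0$ be the value of $\theta$ at $y_0$, and let $\theta_0^*\in\cL_{A_0}^*$ satisfy $\tr(\theta_0\theta_0^*)=1$. Extend $\epsilon$ and $\theta_0^*$ horizontally. Then, in $\Qb[[u]]$,
\begin{equation} \label{equation: realization}
 \tr(\theta\theta_0^*)=F(x)^2,\qquad
 \tr(\theta\epsilon/2)=\pm\frac{\sqrt\delta\,u}\kappa H(x).
\end{equation}
Moreover, $(\sqrt\delta\,u/\kappa)^e=\pm z$ and $\tr(\theta_0\overline{\theta_0})=|\delta|\omega_\delta^4/6$.
\end{Proposition}

\begin{proof}
All terms of \eqref{equation: realization} have algebraic coefficients, so we may work over $\C$, near an elliptic point $\tau_0$. Let $uF_2(x)$, with $F_2(0)=1$, be the second solution of the differential equation of $F$. By \cite[Sections 2 and 5]{Yang}, we have $H=FF_2$ and
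$$
 w:=\frac{\tau-\tau_0}{\tau-\overline\tau_0}=C\frac{uF_2}F,\qquad
 |C|^{-1}=\begin{cases}\sqrt[4]{12}\,\omega_{-4}^2,&\text{if }\delta=-4,\\
 \sqrt[6]2\,\omega_{-3}^2,&\text{if }\delta=-3.\end{cases}
$$
The Wronskian gives $dw=\pm C\,du/(F^2\sqrt{1-x})$. After conjugating by the matrix of $\tau\mapsto w$, the form $dw$ corresponds to $\nu(w)$, and $\epsilon$ becomes diagonal. Thus
$$
 \theta=\pm\frac{F^2}{\kappa C}\M w{-w^2}1{-w},\quad
 \epsilon=\sqrt\delta\M100{-1},\quad
 \theta_0^*=\pm\kappa C\M0100,
$$
which gives \eqref{equation: realization}. Since $|dw/d\tau|=1/(2\Im\tau_0)$ at $\tau_0$, we have $\tr(\theta_0\overline{\theta_0})=|\kappa C|^{-2}$. The last two assertions follow on inserting the constants.
\end{proof}
\end{section}

\begin{section}{Periods at CM-points}

Let $A$ have discriminant $d$. It is isogenous to the square of an elliptic curve with CM by $K$, so it has a good reduction $\wt A$ over $\overline{\mathbb F}_p$. Put
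$$
 R_\infty=\End_\O(H_1(A,\Z)),\qquad R_p=\End_\O(\wt A),\qquad B_v=R_v\otimes\Q.
$$
By Berthelot and Ogus \cite[Section 2]{Berthelot-Ogus}, $H_1^{\dR}(A)\otimes\Qb_p$ depends functorially on $\wt A$. Hence $R_v\subset\cE_A\otimes\Qb_v$ for every $v$.

If $p$ splits in $K$, then $\wt A$ is ordinary and $B_p=K$. Otherwise $\wt A$ is supersingular and $B_p$ is a definite quaternion algebra. Assume for the rest of this section that $v$ does not split in $K$. Then $B_v$ is a division algebra, $B_v\otimes\Qb_v=\cE_A\otimes\Qb_v$, and
\begin{equation} \label{equation: Tate}
 R_v\otimes\Z_\ell=\End_\O(T_\ell A)\qquad\text{for all primes }\ell\ne v.
\end{equation}

Let $\xi\ne0$ satisfy \eqref{equation: eigenline}. The map $y\mapsto\tr(\xi y)$ on $B_v$ is left $K$-linear, with kernel $K$. Hence $\fo_K\tr(\xi R_v)=\Omega\fc$ for a number $\Omega$ and a fractional ideal $\fc$. We define the \emph{period} of $\xi$, up to a root of unity, by
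$$
 P_v(\xi)=\Omega[\fc].
$$
For $y\in B_v$, define the ideal $\fa_y$ by $\fo_Ky=\fa_yR_v$ in $B_v/K$. Then
\begin{equation} \label{equation: trace}
 \tr(\xi y)\doteq[\fa_y]P_v(\xi).
\end{equation}

\begin{Lemma} \label{lemma: norm}
\begin{enumerate}
\item The surface $A$ is a product of two elliptic curves with CM by $\fo_d$.
\item If $y\in B_v$ anticommutes with $\lambda$, then $\fa_y$ has norm $|dy^2|/6$, up to a power of $p$ when $v=p$.
\item Let $k=\Qb$ or $\Qb_v$, let $\sigma$ be an automorphism of $k$ that is nontrivial on $K$, and let $0\ne\xi\in B_v\otimes k$ satisfy \eqref{equation: eigenline}. Then
$$
 P_v(\xi)\,\sigma P_v(\xi)\doteq_v\frac6{|d|}\tr\bigl(\xi\cdot(1\otimes\sigma)\xi\bigr).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\fo=\fo_d\otimes\Z_\ell$. It is optimally embedded in the maximal order $S=\End_\O(T_\ell A)$. We claim that $T_\ell A$ and $S/\fo$ are free over $\fo$. If $\ell\mid6$, then $S$ is the valuation ring of a division algebra, so $\fo$ is maximal and the claim is clear. If $\ell\nmid6$, then $T_\ell A=T^2$ for a rank two lattice $T$ with multiplier ring $\fo$, so $T\simeq\fo$. Then $S=\End_{\Z_\ell}(\fo)$ is free, and evaluation at $1$ splits the inclusion $\fo\subset S$. This proves the claim. In particular, $H_1(A,\Z)$ is projective over $\fo_d$ and is a sum of two invertible ideals, which gives (1).

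Identify $S/\fo$ with the projection of $S$ to the orthogonal complement of $\fo$, and let $y_\ell$ be a generator. Comparing discriminants of the trace form gives $36=d^2(y_\ell^2)^2$ up to a unit of $\Z_\ell$. With \eqref{equation: Tate}, this gives (2).

For (3), put $\xi'=(1\otimes\sigma)\xi$, and write a nonzero $y$ as in (2) as $\alpha\xi+\beta\xi'$. Then $y^2=\alpha\beta\tr(\xi\xi')$, so
$$
 \tr(\xi y)\,\sigma\tr(\xi y)=\tr(\xi y)\tr(\xi'y)=y^2\tr(\xi\xi').
$$
Now apply \eqref{equation: trace} and (2).
\end{proof}

By the Skolem-Noether theorem in $M(2,K)$, any two surfaces with the same field $K$ are isogenous. For a quasi-isogeny $\phi:A\to A'$, put $\phi_*\xi=\phi\xi\phi^{-1}$.

\begin{Lemma} \label{lemma: isogeny}
There is a fractional ideal $\fc(\phi)$ of $K$ such that
$$
 P_v(\phi_*\xi)\doteq_v[\fc(\phi)]P_v(\xi)
$$
for all $v$ that do not split in $K$. It is prime to $\ell$ if $\phi$ is an isomorphism on $T_\ell$, and $\fc(\phi^\sigma)=\sigma\fc(\phi)$ for $\sigma\in\Gal(\Qb/\Q)$.
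\end{Lemma}

\begin{proof}
Define $\fc(\phi)$ at each prime $\ell$ by the equality
$$
 \fo_K\,\phi^{-1}\End_\O(T_\ell A')\phi=\fc(\phi)\End_\O(T_\ell A)
 \quad\text{modulo }K\otimes\Q_\ell.
$$
The last two assertions are clear from this definition. The first follows from \eqref{equation: Tate}, since for $v=p$ the only prime $\mathfrak p$ of $K$ above $p$ satisfies $[\mathfrak p]\doteq_p1$.
\end{proof}

For $\xi\in\cL_A$, let $\xi^\sigma\in\cL_{A^\sigma}$ be its conjugate. Transport of structure gives
\begin{equation} \label{equation: transport}
 P_v(\xi^\sigma)\doteq\sigma P_v(\xi)\qquad\text{for }\sigma\in\Gal(\Qb_v/\Q_v).
\end{equation}

\begin{Lemma} \label{lemma: pair}
Let $A$ and $A_0$ have discriminants $d$ and $\delta$. Suppose that their homology lattices (if $v=\infty$) or their reductions (if $v=p$) are identified $\O$-linearly, so that $\lambda,\epsilon\in R_v$. Then $a=-(\lambda\epsilon+\epsilon\lambda)/2$ is an integer and $24\mid a^2-d\delta$. If $v=p$, then $a^2\le d\delta$, and for odd $p$ we have $|a-\sqrt{d\delta}|_p<1$.
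\end{Lemma}

\begin{proof}
The elements $(d+\lambda)/2$ and $(\delta+\epsilon)/2$ lie in $R_v$. Their product has trace $(d\delta-a)/2$, so $a\in\Z$. The square of their commutator is the integer $(a^2-d\delta)/4$, which is at most $0$ if $B_v$ is definite. This integer is divisible by $\ell$ whenever the ring generated by the two elements maps to a field of characteristic $\ell$. For $\ell\mid6$ and $\ell\ne v$, such a map is given by the residue field of \eqref{equation: Tate}. For $\ell=v$, it is given by the action on $\Lie\wt A$, where both elements are scalars. This action also gives $-2a\equiv2\sqrt d\sqrt\delta=-2\sqrt{d\delta}$.
\end{proof}
\end{section}

\begin{section}{The integral model and the proof of Theorem \ref{theorem: N}}

Let $\mathcal M$ be Drinfeld's moduli stack over $\Z$. We use the following facts; see \cite{Boutot-Carayol} and \cite[Chapter 3]{KRY-book}. The stack is regular, proper, and flat. Its geometric fibres at $p\ge5$ are smooth and connected. At $p=2,3$ they are reduced, and their components are indexed by two copies of the class set of a maximal order of discriminant $6/p$. The involution $w_p$ exchanges the two copies. As these class numbers are $1$, the group $W_6$ is transitive on the components of every fibre.

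Let $\underline\omega=\wedge^2\Lie^\vee$ be the Hodge bundle. The trace on $H^4_{\dR}$ identifies $\wedge^2\Fil$ with $\underline\omega$. Over $\Q$, we identify $\cL^2$ with $\underline\omega^2$ by $\xi^2\mapsto6\det\xi$. (The same factor appears in \cite{Yuan}.) The integral structure on $\underline\omega$ then gives norms $\|\cdot\|_p$ on the powers of $\cL$.

The section $\psi_\delta=\theta^{12}$ is defined on $\mathcal M_\Q$ and is invariant under $W_6$. Explicitly,
$$
 \psi_{-4}=\frac{ds^{12}}{2^{24}3^9s^9(1-s)^6},\qquad
 \psi_{-3}=\frac{ds^{12}}{2^{20}3^{12}s^8(1-s)^6}=\frac{16s}{27}\psi_{-4}.
$$
Thus, if $\delta'$ is the other center, then $\psi_{\delta'}=z\psi_\delta$. The section $\psi_\delta$ is regular and vanishes exactly at the points of discriminant $\delta'$. We write $\theta_x$ for the value of $\theta$ at a point above $x$.

\begin{Lemma} \label{lemma: height}
If $d\ne\delta'$, then
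$$
 \prod_{x\in\CM(d)}\Bigl(\frac{|P_\infty(\theta_x)|}{\varpi_{d,\infty}^2}
 \prod_p\|\theta_x\|_p\Bigr)=1.
$$
\end{Lemma}

\begin{proof}
Normalize the stable Faltings height $h_F$ in dimension $g$ by $\|\alpha\|_\infty^2=(2\pi)^{-g}|\int\alpha\wedge\overline\alpha|$. The Chowla-Selberg formula, as extended to orders by Nakkajima and Taguchi \cite{Nakkajima-Taguchi}, says that
$$
 \exp(-2h_F(E))=\sqrt{|d|}\,\varpi_{d,\infty}^2
$$
for every elliptic curve $E$ with CM by $\fo_d$. By Lemma \ref{lemma: norm}(1), $\exp(-2h_F(A))=|d|\varpi_{d,\infty}^4$. Since $\CM(d)$ is Galois stable, this number is the geometric mean over $x$ of $\prod_v\|6\det\theta_x\|_v$.

The lattice $\iota(\O)$ has covolume $6$ in $M(2,\R)$. Hence, in the coordinates $z_1,z_2$ of $\C^2$,
\begin{equation} \label{equation: det}
 6\det\nu(\tau)=\pm(2\pi i)^2(dz_1\wedge dz_2)^2,
\end{equation}
and this has norm $24(\Im\tau)^2$. So $\|6\det\xi\|_\infty=6\tr(\xi\overline\xi)$, which is $|d||P_\infty(\xi)|^2$ by Lemma \ref{lemma: norm}(3). The lemma follows.
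\end{proof}

\begin{Proposition} \label{proposition: integral}
For every prime $p$, we have $\|\psi_\delta\|_p=\max(1,|z|_p)^{-1}$ on $\mathcal M(\Qb_p)$. A point satisfies $|z|_p<1$ if and only if its reduction is also the reduction of a point of discriminant $\delta$.
\end{Proposition}

\begin{proof}
Points of discriminants $-3$ and $-4$ never have the same reduction. Indeed, such a reduction would be supersingular, and Lemma \ref{lemma: pair} would make $12-a^2$ a nonnegative multiple of $24$.

By $W_6$-invariance, the vertical part of the divisor of $\psi_\delta$ is a sum of whole fibres. So for some $r_\delta\in\Q^\times$, the section $r_\delta\psi_\delta$ is regular on $\mathcal M$ and vanishes exactly on the closure of the points of discriminant $\delta'$. In particular, $\|r_\delta\psi_\delta\|_p=1$ at $x=0$ for all $p$. Proposition \ref{proposition: realization} and Lemma \ref{lemma: norm}(3) give $|P_\infty(\theta_0)|=\omega_\delta^2$. Lemma \ref{lemma: height} with $d=\delta$ then gives $\prod_p\|\theta_0\|_p=1$, so $r_\delta=\pm1$.

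Thus $\psi_\delta$ and $z\psi_\delta=\psi_{\delta'}$ are regular on $\mathcal M$ and have no common zero. Both assertions follow.
\end{proof}

Periods of holomorphic differentials on $A/\Qb$ lie in $\sqrt\pi\,\omega_{d_0}\Qb$ by the Chowla-Selberg formula. By \eqref{equation: det}, the number $c(\xi)=P_\infty(\xi)/\omega_{d_0}^2$ is therefore algebraic for $0\ne\xi\in\cL_A$. Since $\varpi_{d,\infty}/\omega_{d_0}$ is a root of a rational number,
\begin{equation} \label{equation: N}
 N(x):=\left(\frac{P_\infty(\theta_x)}{\varpi_{d,\infty}^2}\right)^{12}
\end{equation}
is algebraic as well.

\begin{proof}[Proof of Theorem \ref{theorem: N}]
Let $n_d=\prod_{x\in\CM(d)}\prod_p\max(1,|z|_p)$. This is the leading coefficient of the primitive integral polynomial whose roots are the corresponding values of $z$. By Lemma \ref{lemma: height} and Proposition \ref{proposition: integral}, $\prod_x|N(x)|=n_d$. By \eqref{equation: transport}, $\prod_xN(x)$ is fixed by complex conjugation up to $\doteq$. Therefore
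\begin{equation} \label{equation: product}
 \prod_{x\in\CM(d)}N(x)\doteq n_d.
\end{equation}

Fix $\sigma\in\Gal(\Qb/\Q)$. The ratio $c(\xi^\sigma)/\sigma c(\xi)$ is unchanged when $\xi$ is rescaled and, by Lemma \ref{lemma: isogeny}, when $\xi$ is replaced by $\phi_*\xi$. So it depends only on $K$ and $\sigma$. Taking $\xi=\theta_x$ and multiplying over $x$, we see from \eqref{equation: product} that it is a root of unity. That is,
\begin{equation} \label{equation: equivariance}
 c(\xi^\sigma)\doteq\sigma c(\xi).
\end{equation}
Hence $N(\sigma x)\doteq\sigma N(x)$. Taking a norm down to $\Q(x)$ shows that $N(x)\in\Q(x)^\times\otimes\Q$.

By the theory of optimal embeddings \cite[Section 5]{Gonzalez-Rotger}, the group $\operatorname{Pic}(\fo_d)\times W_6$ is transitive on surfaces of discriminant $d$. So any two points of $\CM(d)$ are represented by surfaces related by an isogeny of degree prime to $p$. Such an isogeny preserves both $|c(\xi)|_p$ and $\|\xi\|_p$. It follows that $|N(x)|_p\max(1,|z|_p)$ is constant on $\CM(d)$, and \eqref{equation: product} shows that the constant is $1$.
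\end{proof}

\begin{Remark} \label{remark: unit}
Let $\CM(d)=\{x_1,\ldots,x_n\}$, and let $\phi_i$ be any isogeny from the surface at $x$ to that at $x_i$. Lemma \ref{lemma: isogeny} and \eqref{equation: product} give
$$
 N(x)^n\doteq n_d\prod_{i=1}^n
 \left(\frac{\phi_{i*}\theta_x}{[\fc(\phi_i)]\,\theta_{x_i}}\right)^{12}.
$$
No periods occur on the right. Since the Kodaira-Spencer map commutes with isogenies, $\phi_{i*}\theta_x/\theta_{x_i}$ can be read off from the slope of the branch of the modular equation determined by $\phi_i$.
\end{Remark}
\end{section}

\begin{section}{A $p$-adic Chowla-Selberg formula}

In this section $p$ is any prime that does not split in $K$.

\begin{Proposition} \label{proposition: CS}
For $0\ne\xi\in\cL_A$ we have $P_p(\xi)\doteq_pc(\xi)\varpi_{d_0,p}^2$. Consequently,
$$
 P_v(\theta_x)\doteq_vN(x)^{1/12}\varpi_{d,v}^2
$$
at every place $v$ that does not split in $K$.
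\end{Proposition}

Choose $\sigma\in\Gal(\Qb_p/\Q_p)$ that induces the $p$th power map on $\overline{\mathbb F}_p$ and is nontrivial on $K$. For an abelian variety over $\Qb$ with good reduction, there is a $\sigma$-linear operator $\Phi$ on $H^1_{\dR}\otimes\Qb_p$ \cite[Section 4]{Berthelot-Ogus}. It is conjugation by $\sigma$ followed by pull-back along the Frobenius morphism of the reduction. It commutes with the endomorphisms of the reduction, so on $\cE_A\otimes\Qb_p=B_p\otimes\Qb_p$ it induces $1\otimes\sigma$.

\begin{theorem}[Deligne \cite{Deligne}, Blasius {\cite[Section 5]{Blasius}}; see also \cite{Ogus}]
Let $V$ be a tensor product of first cohomology groups of CM abelian varieties over $\Qb$ and their duals. Every rational Betti class of type $(0,0)$ in $V$ is a de Rham class defined over $\Qb$ and is fixed by $\Phi$.
\end{theorem}

We use this as follows. Let $\Gal(\Qb/\Q)$ act on $V_{\mathrm{Betti}}\otimes\Qb$ through the coefficients, and suppose that all conjugates of a nonzero vector $\gamma$ have type $(0,0)$. Then $\gamma$ is a $\Qb$-combination of rational classes of that type, so $\Phi\gamma=\sigma\gamma$. Hence, for nonzero de Rham classes $\eta,\eta'$ over $\Qb$,
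\begin{equation} \label{equation: principle}
 \eta=\Pi\gamma,\quad\eta'=\Pi'\sigma\gamma,\quad\Phi\eta=\beta\eta'
 \quad\Longrightarrow\quad\beta=\sigma(\Pi)/\Pi'.
\end{equation}

Fix a prime $\ell\ne p$ with $\ell\equiv1\bmod D$. Let $\mathcal C$ be the smooth projective model of $Y_1^\ell+Y_2^D=1$, and put $y=Y_1^\ell$. Its Jacobian has CM. Let $q$ and $r$ run over the fractions in $(0,1)$ with exact denominators $\ell$ and $D$, respectively. Write $\chi(r)$ for $\chi(Dr)$ and $\gen\cdot$ for the fractional part. Put
$$
 \eta_{q,r}=\varepsilon_{q,r}\,y^{q-1}(1-y)^{r-1}dy,\qquad
 \varepsilon_{q,r}=\begin{cases}1,&\text{if }q+r<1,\\ q+r-1,&\text{if }q+r>1.\end{cases}
$$
Each class $\eta_{q,r}$ spans an eigenspace for the action of $\mu_\ell\times\mu_D$ on $H^1_{\dR}(\mathcal C)$. It has type $(1,0)$ if $q+r<1$ and type $(0,1)$ otherwise; see \cite{Gross}.

Apply $(1-\zeta_1)(1-\zeta_2)$ to the path $0\le y\le1$ and average over $(\zeta_1,\zeta_2)\in\mu_\ell\times\mu_D$. We get a rational cycle on which $\eta_{q,r}$ has period
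$$
 B_{q,r}=\frac{\Gamma(q)\Gamma(r)}{\Gamma(\gen{q+r})}.
$$
Hence $\gamma_{q,r}=\eta_{q,r}/B_{q,r}$ lies in $H^1(\mathcal C,\Qb)$, and the Galois group permutes these vectors as it permutes the pairs $(e^{2\pi iq},e^{2\pi ir})$. For rational $t\in(0,1)$, define $t'\in(0,1)$ by $\sigma(e^{2\pi it})=e^{2\pi it'}$. Then $\Phi\eta_{q,r}=\beta_{q,r}\eta_{q',r'}$ for some $\beta_{q,r}\in\Qb_p^\times$.

Write $G=\log_p\Gamma_p$. This function is continuous and satisfies $G(1-t)=-G(t)$. It also satisfies $G(t+1)=G(t)+\log_pt$, where the last term is omitted if $t\in p\Z_p$. (See \cite[Sections 11.5 and 11.6]{Cohen}.) Put
$$
 g(t)=\begin{cases}G(t'),&\text{if }t\in\Z_p,\\ G(t')-G(t),&\text{if }t\notin\Z_p.\end{cases}
$$
For odd $p$, the next lemma is a form of Coleman's formula.

\begin{Lemma} \label{lemma: Fermat}
We have $\log_p\beta_{q,r}=g(\gen{q+r})-g(q)-g(r)$.
\end{Lemma}

\begin{proof}
A residue computation at $y=\infty$ shows that the cup product of $\eta_{q,r}$ and $\eta_{1-q,1-r}$ is $\pm\ell D$. Hence $\beta_{q,r}\beta_{1-q,1-r}=\pm p$. Since $g(1-t)=-g(t)$, we may assume that $q+r<1$.

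Let $\rho=1$ if $p\nmid D$, and let $\rho^\ell=p^{\operatorname{ord}_pD+1/(p-1)}$ if $p\mid D$. Then $i(T)=(\rho T,(1-\rho^\ell T^\ell)^{1/D})$ maps the open unit disc to $\mathcal C$ by bounded power series. The primitive of $i^*\eta_{q,r}$ is
$$
 f_{q,r}(T)=\varepsilon_{q,r}\sum_{n\ge0}\frac{(1-r)_n}{n!\,(n+q)}(\rho T)^{\ell(n+q)}.
$$
We first show that
\begin{equation} \label{equation: Katz}
 f_{q,r}^\sigma(T^p)-\beta_{q,r}f_{q',r'}(T)\quad\text{has bounded coefficients.}
\end{equation}
Work over a finite Galois extension $L/\Q_p$ over which everything is defined and the Jacobian $J$ has good reduction. Embed $\mathcal C$ in $J$ with $i(0)\mapsto0$. The reduction of $J$ contains no rational curve, so the disc maps into the formal group, by series in $T\fo_L[[T]]$.

Near the zero section, the class $\eta_{q,r}$ is represented by a closed algebraic $1$-form. Its primitive $\mathbf f$ on the formal group has bounded first derivatives. The difference $\mathbf f\circ i-f_{q,r}$ is a rational function on $\mathcal C$ without poles on the disc, so it is bounded, by Weierstrass preparation. By Taylor's formula, the result of substituting integral series into $\mathbf f$ depends, modulo bounded series, only on their reductions modulo the maximal ideal.

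For large $k$, $p^k$ times Frobenius lifts to a homomorphism $J\to J^\sigma$ over $\fo_L/p$. The class $p^k\Phi\eta_{q,r}$ is the crystalline pull-back of $\eta_{q,r}^\sigma$ by this homomorphism. On the formal group, it is computed by substituting any lift to $\fo_L$ into $\mathbf f^\sigma$ (compare \cite[Section 5]{Katz}). Since Frobenius composed with $i(T)$ is the reduction of $i^\sigma(T^p)$, we obtain \eqref{equation: Katz}.

Next we show that $f_{q,r}$ is unbounded. Choose $Q=p^{k_0}>1$ congruent to $1$ modulo $\ell$, and also modulo $D$ if $p\nmid D$. Let $n=(Q^k-1)q$, so that $\operatorname{ord}_p(n+q)\ge kk_0$. In base $Q$, the integer $n$ has $k$ digits, all equal to $(Q-1)q<Q-1$.
\begin{itemize}
\item If $p\mid D$, the valuation of $(1-r)_n\rho^{\ell n}/n!$ is the sum of the base $p$ digits of $n$, divided by $p-1$. This is at most $kk_0-k/(p-1)$.
\item If $p\nmid D$, the valuation of $(1-r)_n/n!=\binom{n-r}n$ is the number of carries in the base $p$ addition of $n$ and $-r$. All base $Q$ digits of $-r$ equal $(Q-1)r$. As $q+r<1$, there is no carry between base $Q$ digits, so the valuation is at most $kk_0-k$.
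\end{itemize}
In both cases the $n$th coefficient of $f_{q,r}$ tends to infinity with $k$.

Define $n'$ by $n'+q'=p(n+q)$, so that $n'=pn+\lfloor pq\rfloor$. Then $n\to-q$ and $n'\to-q'$, and \eqref{equation: Katz} yields
$$
 \log_p\beta_{q,r}=\lim_{k\to\infty}\left(\log_p\frac{n'!}{n!}
 +\log_p\frac{(1-r)_n}{(1-r')_{n'}}\right)-\log_p\varepsilon_{q',r'}.
$$
The first logarithm is $G(n'+1)$ and tends to $-g(q)$.

If $p\mid D$, then $\log_p(1-r)_n=G(1-r+n)-G(1-r)$ tends to $G(r)-G(q+r)$, and likewise for the primed letters. If $p\nmid D$, then $\lfloor pq\rfloor+\lfloor pr\rfloor<p$, so the factors of $(1-r')_{n'}$ divisible by $p$ are exactly $p(j-r)$ for $1\le j\le n$. The second logarithm is then $G(1-r')-G(1-r'+n')$, which tends to $G(q'+r')-G(r')$.

It remains to check that $G(q'+r')-\log_p\varepsilon_{q',r'}=G(\gen{q'+r'})$. This is the functional equation, provided that $q'+r'-1\notin p\Z_p$ when $q'+r'>1$. The proviso is clear if $p\mid D$. If $p\nmid D$, it holds because $p(q+r)-(q'+r'-1)$ is an integer strictly between $0$ and $p$.
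\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: CS}]
By Lemma \ref{lemma: isogeny}, the number $\Omega=P_p(\xi)/c(\xi)$ depends, up to $\doteq_p$, only on $K$. By \eqref{equation: transport} and \eqref{equation: equivariance}, $\sigma\Omega\doteq_p\Omega$.

Write $\omega=\omega_{d_0}$ and scale $\xi$ so that $c(\xi)\doteq1$. Then $\gamma_0=\xi/\omega^2$ lies in $B_\infty\otimes\Qb$. Put $\xi'=\omega^{-2}\sigma\gamma_0\in\cL_A^*\otimes\C$. Lemma \ref{lemma: norm}(3), with $v=\infty$ and $k=\Qb$, gives $\tr(\xi\xi')\doteq|d|/6$. So $\xi'$ is a de Rham class over $\Qb$. The same lemma with $v=p$ gives
$$
 \Phi\xi=\beta_0\xi',\qquad
 \beta_0=\frac{\tr(\xi\,\Phi\xi)}{\tr(\xi\xi')}\doteq_p\Omega^2.
$$

Let $L_0=2h/\mu=-\sum_r\chi(r)r$ and $k=(\ell-1)L_0$, and put
$$
 \gamma=\gamma_0^{\otimes k}\otimes\bigotimes_{q,r}\gamma_{q,r}^{\otimes-\chi(r)},
$$
where the exponent $-1$ denotes the dual eigenvector. For each $r$ there are $(\ell-1)(1-r)$ values of $q$ with $q+r<1$. So the second factor has type $(-k,k)$, while $\gamma_0$ has type $(1,-1)$. A Galois conjugation multiplies both types by the same sign, according to its action on $K$. Hence all conjugates of $\gamma$ have type $(0,0)$.

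Apply \eqref{equation: principle} to the corresponding tensor products $\eta$ of $\xi$ and the $\eta_{q,r}$, and $\eta'$ of $\xi'$ and the $\eta_{q',r'}$. The numbers $r$ and $\gen{q+r}$ together are the numbers $(r+j)/\ell$ with $0\le j<\ell$. The complex and $p$-adic multiplication formulas \cite{Cohen} therefore give
$$
 \prod_qB_{q,r}=\Gamma(r)^{\ell-1}\ell^{r-1},\qquad
 \sum_qg(\gen{q+r})=(r-r')\log_p\ell.
$$
Since $\chi(r')=-\chi(r)$, the first formula gives $\Pi=1/\Pi'=D^{-k}\ell^{L_0}$. The second, with Lemma \ref{lemma: Fermat}, gives
$$
 \log_p\beta=2k\log_p\Omega+2L_0\log_p\ell+(\ell-1)\sum_r\chi(r)g(r).
$$
By \eqref{equation: principle}, this equals $2\log_p\Pi$. Thus
$$
 \log_p(D\Omega)=-\frac1{2L_0}\sum_r\chi(r)g(r)
 =\frac1{(1-\chi(p))L_0}\sum_r\chi(r)G(r),
$$
that is, $\Omega\doteq_p\varpi_{d_0,p}^2$. The last assertion follows from \eqref{equation: N}, since $\varpi_{d,v}/\varpi_{d_0,v}$ does not depend on $v$.
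\end{proof}
\end{section}

\begin{section}{Proofs of Theorems \ref{theorem: main} and \ref{theorem: 7-adic}}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Let $y_1\in Y$ lie above the given CM-point, with surface $A$. Let $U$ be the connected component of $\{y\in Y:|x(y)|_v\le|x(y_1)|_v\}$ containing $y_1$, in the complex or rigid analytic sense. The map from $U$ to the closed disc is finite and flat, hence surjective. So $U$ contains a point $y_0$ with $x=0$. Let $A_0$ be its surface.

If $v=\infty$, then $u$ identifies $U$ with a disc, over which the homology is constant. If $v=p$, Proposition \ref{proposition: integral} shows that $\{|z|_p<1\}$ is the preimage of finitely many residue classes on the integral model with level structure. Being connected, $U$ maps into one of them. Over a residue class the Gauss-Manin connection is trivial, and parallel transport is the Berthelot-Ogus identification (see \cite{Berthelot-Ogus} and \cite[Proposition 5.15]{Rapoport-Zink}).

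In both cases, parallel transport identifies $R_v(A)$ with $R_v(A_0)$. This is the ring $R$ of the introduction. The horizontal sections $\epsilon$ and $\theta_0^*$ extend to $U$. By the identity theorem, each equality in \eqref{equation: realization} holds on $U$, provided that $x(y_1)$ lies in the open disc of convergence of its series. From now on we evaluate at $y_1$.

Suppose that $v$ does not split in $\Q(\sqrt\delta)$. If $v=p$, the common reduction is supersingular, so $p$ does not split in $K$. The ideal $\fa=\fa_{\epsilon/2}$ is integral because $(\delta+\epsilon)/2\in R$. The element $\epsilon+a\lambda/d$ anticommutes with $\lambda$ and has square $\delta-a^2/d$. So Lemma \ref{lemma: norm}(2) shows that $\fa$ has the norm stated in the introduction. The same argument applies to $\fb$. By \eqref{equation: trace} and Proposition \ref{proposition: CS},
\begin{equation} \label{equation: two traces}
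 \tr(\theta\epsilon/2)\doteq_v[\fa]N(x)^{1/12}\varpi_{d,v}^2,\qquad
 \tr(\theta_0\lambda/2)\doteq_v[\fb]\varpi_{\delta,v}^2.
\end{equation}
The first relation and \eqref{equation: realization} give the formula for $H$.

For $F$, use the matrix units $\theta_0=E_{21}$ and $\theta_0^*=E_{12}$, so that $\epsilon=\sqrt\delta(E_{11}-E_{22})$. Then
$$
 \theta_{21}=F^2,\quad \theta_{22}=-\frac{\tr(\theta\epsilon/2)}{\sqrt\delta},\quad
 \lambda_{12}=\tr(\theta_0\lambda),\quad \lambda_{22}=\frac a{\sqrt\delta}.
$$
The $(2,2)$-entry of the equation $\theta\lambda=\sqrt d\,\theta$ reads
$$
 F^2\tr(\theta_0\lambda)=\frac{a+\sqrt{d\delta}}\delta\tr(\theta\epsilon/2).
$$
If $m\ne0$, this and \eqref{equation: two traces} give the formula for $F$.

If $m=0$, then $\lambda\in\Q\epsilon$, because $B_v$ is a division algebra. Hence $H(x)=0$. Both quadratic orders are optimally embedded at every prime $\ell\ne v$, and $d\ne\delta$. Thus $v=p$ and $d=\delta p^{2k}$. If $a=-\sqrt{d\delta}$, then $\theta$ is a multiple of $\theta_0^*$, so $F(x)=0$. If $a=\sqrt{d\delta}$, then $\theta=F^2\theta_0$, so $F^2\doteq P_p(\theta)/P_p(\theta_0)$, while $(a+\sqrt{d\delta})/(2|\delta|)=p^k$. This proves (1).

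Suppose now that $v=p$ splits in $\Q(\sqrt\delta)$. The common reduction is ordinary, so $K=\Q(\sqrt\delta)$. The Serre-Tate parameters of a CM lift are roots of unity. Hence the identity of the reduction lifts to a quasi-isogeny $\phi:A_0\to A$, which induces the parallel transport. It has degree $1$, and it is an isomorphism on the formal groups and on $T_\ell$ for $\ell\ne p$. It follows that $d=\delta p^{2k}$, $H(x)=0$, and $\theta=F^2\phi_*\theta_0$.

In particular, $F^2$ is algebraic. It is a $p$-adic unit, since $\|\theta\|_p=\|\phi_*\theta_0\|_p=1$ by Proposition \ref{proposition: integral}. Taking complex periods and using $\varpi_{d,\infty}=p^{-k}\omega_\delta$, we get
$$
 F^2N(x)^{-1/12}\doteq[p^{-2k}\fc(\phi)^{-1}].
$$
The ideal $\fc(\phi)$ is supported above $p$. It has norm $p^{-2k}$ by Lemma \ref{lemma: norm}(3), since $\tr(\xi\overline\xi)$ is invariant under isogenies. So the ideal in brackets also has norm $p^{-2k}$. As the left side is a $p$-adic unit, this ideal is $(\pi_p)^{-2k}$. This proves (2).
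\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: 7-adic}]
The values of $x$ are Errthum's singular moduli \cite{Errthum}, as listed in \cite{Yang}. By Lemma \ref{lemma: pair}, $a$ is even and $|d|-(a/2)^2$ is a nonnegative multiple of $42$. In each of the eight cases this forces $|a|=2b$. The same lemma gives $a+\sqrt{d\delta}=\pm2(b+\sqrt{|d|})$, where from now on $\sqrt{|d|}$ denotes the root in $\Z_7$ congruent to $b$.

The prime factors of $m=(|d|-b^2)/6$ are among $2$ and $7$, and these split in neither field. Hence $[\fa]\doteq_7[\fb]\doteq_7\sqrt m$. The entries of the table satisfy
$$
 A_0^8=\pm N^{1/3},\qquad A_2\doteq_7N^{1/12}z^{-1/4}\sqrt m/|d|,
$$
and $\varpi_{d,7}=\omega_{d,7}/\sqrt{|d|}$. So Theorem \ref{theorem: main} gives both identities up to $\doteq_7$.

Let $n\in\{4,8\}$ be the index of the radical $A_0$. The numbers
\begin{equation} \label{equation: roots of unity}
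 \frac{(H/A_2)^{2h}}{g_d}\qquad\text{and}\qquad
 \frac{(F^2A_2\,g_{-4}/H)^{n/2}}{A_1^n}
\end{equation}
lie in $\Z_7^\times$ and are roots of unity. To show that they equal $1$, it suffices to compute them modulo $7$.

The $j$th coefficients of $F$ and $H$ have valuation at least $-\operatorname{ord}_7((4j+1)!)\ge-2j/3$, and $\operatorname{ord}_7x=4$. Thus $F\equiv H\equiv1$. Let $T_k$ be the sum of $\chi(j)$ over $(k-1)D/7<j<kD/7$, so that $T_{8-k}=-T_k$. Writing the numerators in the definition of $g_d$ as $kD-7j$, and using $\chi(-7)=1$, we find
$$
 g_d\equiv\prod_{k=1}^7\Gamma_7(k)^{T_k}\equiv(-1)^{T_1}3^{T_3}\pmod7.
$$
This gives $g_{-4}\equiv1$ and the following table, whose last three rows are residues modulo $7$.
$$ \extrarowheight3pt
\begin{array}{c|rrrrrrrr} \hline\hline
d & -120 & -43 & -88 & -312 & -148 & -232 & -708 & -163\\ \hline
h & 4&1&2&4&2&2&4&1\\
T_1 & 3&0&-1&0&-1&-2&-1&-3\\
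T_3 & 3&4&1&4&1&2&9&7\\ \hline
g_d & 1&4&4&4&4&2&1&4\\
A_2^2 & 1&2&4&2&4&2&1&2\\
A_1^n & 1&2&2&4&4&4&1&2\\ \hline\hline
\end{array}
$$
In each column, $g_dA_2^{2h}\equiv1$ and $A_1^n\equiv A_2^{n/2}$. Hence both numbers in \eqref{equation: roots of unity} are $1$. The first equality says that a square root of $H/A_2$ is a value of $\omega_{d,7}$. The second says that $F\omega_{-4,7}/\omega_{d,7}$ is then a value of $A_1$.

For $d=-88$, the eighth power of the first identity is $F^8=A_1^8g_d/g_{-4}^4$. So the sign of $A_0^8$ cannot be changed.
\end{proof}
\end{section}

\begin{section}{Further examples}

We give one example each of a nonmaximal order, a split prime, and a ramified prime. The singular moduli for $d=-75$ and $d=-100$ are taken from \cite{Yang-Ramanujan}.

\begin{Example}
For $d=-75$ and $\delta=-4$, we have $z=-11^4/(2^6\cdot3^6\cdot5)$ and $\varpi_{d,\infty}^2=5^{-5/3}\omega_{-3}^2$. In the basis of $B$ used in \cite{Yang}, the embeddings are given by $9I-J+IJ$ and $2I$. So $a=18$ and $m=1$, and \eqref{equation: rational} gives
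$$
 {}_3F_2\left(\frac13,\frac12,\frac23;\frac34,\frac54;-\frac{11^4}{2^{10}\cdot3^3\cdot5}\right)
 =\frac{12}{11\cdot5^{4/3}}\frac{\Gamma(1/3)^3}{\Gamma(2/3)^3}=0.9879\ldots.
$$
\end{Example}

\begin{Example}
Take $d=-100$, $\delta=-4$, and $p=5$. Let $i\in\Z_5$ be the square root of $-1$ congruent to $2$. Part (2) of Theorem \ref{theorem: main} gives, in $\Q_5$,
$$
 {}_2F_1\left(\frac1{24},\frac5{24};\frac34;-\frac{2^4\cdot3^7\cdot5\cdot7^4}{11^6}\right)^4
 =\frac{11}{(2+i)^4}.
$$
No root of unity intervenes, since both sides are $1$ modulo $5$.
\end{Example}

\begin{Example}
For $\delta=-4$, the point $x=1$ of discriminant $-24$ lies in $\mathcal D_2$. Here $N=27$, and Lemma \ref{lemma: pair} forces $a=0$ and $m=4$. Thus, in $\Q_2$,
$$
 \log_2\,{}_3F_2\left(\frac13,\frac12,\frac23;\frac34,\frac54;1\right)
 =\sum_{j=1,5,7,11}G_2\left(\frac j{24}\right).
$$
As a check, both sides are $48$ modulo $64$.
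\end{Example}

Finally, Yang \cite[Remark 2]{Yang-Ramanujan} observed numerically that his Ramanujan-type series have $p$-adic analogues with the same linear factor. For the series $F^2$, this follows from the same argument.

\begin{Proposition}
Let $x\in\CM(d)$ with $x\ne0,1,\infty$. There is an algebraic number $r$, independent of $v$, such that
$$
 x\frac{d}{dx}F(x)^2+rF(x)^2\doteq_v
 \frac{12\,m\,z^{1/e}}{e\,\delta\sqrt{d\delta(1-x)}\,[\fb]\,\varpi_{\delta,v}^2}
$$
whenever part (1) of Theorem \ref{theorem: main} applies to $F$ and $m\ne0$.
\end{Proposition}

\begin{proof}
Let $\partial=\kappa\sqrt{1-x}\,d/du$ be the derivation dual to $\theta$. At $y_1$, both $\nabla_\partial\theta$ and $\lambda/\sqrt d$ have trace zero, preserve $\Fil$, and act as $1$ on $\Lie$. So $\lambda/\sqrt d=\nabla_\partial\theta+r\,dx/x$ for an algebraic number $r$ that depends only on $x$. Pairing with $\theta_0^*$ gives
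$$
 \frac{\tr(\theta_0^*\lambda)}{\sqrt d}
 =\frac{e\kappa\sqrt{1-x}}u\left(x\frac d{dx}F^2+rF^2\right).
$$
The equation $\lambda^2=d$ gives $\tr(\theta_0\lambda)\tr(\theta_0^*\lambda)=d-a^2/\delta=\pm24m/\delta$. Now apply \eqref{equation: two traces} and $u/\kappa\doteq z^{1/e}/\sqrt\delta$.
\end{proof}
\end{section}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \emph{Period mappings and differential equations. From $\C$ to $\C_p$}, MSJ Memoirs 12, 2003.

\bibitem{Baba-Granath} S. Baba and H. Granath, \emph{Genus 2 curves with quaternionic multiplication}, Canad. J. Math. 60 (2008), 734--757.

\bibitem{Berthelot-Ogus} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983), 159--199.

\bibitem{Beukers} F. Beukers, \emph{Algebraic values of $G$-functions}, J. Reine Angew. Math. 434 (1993), 45--65.

\bibitem{Blasius} D. Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties}, in Motives, Proc. Sympos. Pure Math. 55, Part 2, 1994, 293--308.

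\bibitem{Boutot-Carayol} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque 196--197 (1991), 45--158.

\bibitem{Cohen} H. Cohen, \emph{Number theory, Vol. II}, Graduate Texts in Math. 240, Springer, 2007.

\bibitem{Coleman} R. Coleman, \emph{On the Frobenius matrices of Fermat curves}, in $p$-adic analysis, Lecture Notes in Math. 1454, 1990, 173--193.

\bibitem{Deligne} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, 1982, 9--100.

\bibitem{Diamond} J. Diamond, \emph{The $p$-adic log gamma function and $p$-adic Euler constants}, Trans. Amer. Math. Soc. 233 (1977), 321--337.

\bibitem{Errthum} E. Errthum, \emph{Singular moduli of Shimura curves}, Canad. J. Math. 63 (2011), 826--861.

\bibitem{Gonzalez-Rotger} J. Gonz\'alez and V. Rotger, \emph{Non-elliptic Shimura curves of genus one}, J. Math. Soc. Japan 58 (2006), 927--948.

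\bibitem{Gross} B. H. Gross, \emph{On the periods of abelian integrals and a formula of Chowla and Selberg}, with an appendix by D. Rohrlich, Invent. Math. 45 (1978), 193--211.

\bibitem{Gross-Zagier} B. H. Gross and D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985), 191--220.

\bibitem{Kahn-Otsubo} B. Kahn and N. Otsubo, \emph{Periods and CM motives of abelian type}, arXiv:2611.13723.

\bibitem{Kashio} T. Kashio, \emph{Note on Coleman's formula for the absolute Frobenius on Fermat curves}, Ann. Inst. Fourier 74 (2024), 1229--1250.

\bibitem{Katz} N. M. Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in Automorphic forms, representation theory and arithmetic (Bombay, 1979), 1981, 165--246.

\bibitem{KRY} S. Kudla, M. Rapoport, and T. Yang, \emph{Derivatives of Eisenstein series and Faltings heights}, Compos. Math. 140 (2004), 887--951.

\bibitem{KRY-book} S. Kudla, M. Rapoport, and T. Yang, \emph{Modular forms and special cycles on Shimura curves}, Ann. of Math. Studies 161, 2006.

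\bibitem{Nakkajima-Taguchi} Y. Nakkajima and Y. Taguchi, \emph{A generalization of the Chowla-Selberg formula}, J. Reine Angew. Math. 419 (1991), 119--124.

\bibitem{Ogus} A. Ogus, \emph{A $p$-adic analogue of the Chowla-Selberg formula}, in $p$-adic analysis, Lecture Notes in Math. 1454, 1990, 319--341.

\bibitem{Rapoport-Zink} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.

\bibitem{Yang-Ramanujan} Y. Yang, \emph{Ramanujan-type identities for Shimura curves}, Israel J. Math. 214 (2016), 699--731. Cited from arXiv:1301.3344.

\bibitem{Yang} Y. Yang, \emph{Special values of hypergeometric functions and periods of CM elliptic curves}, Trans. Amer. Math. Soc. 370 (2018), 6433--6467. Numbering and tables are cited from arXiv:1503.07971.

\bibitem{Yuan} X. Yuan, \emph{Explicit Kodaira-Spencer map over Shimura curves}, preprint, 2022.

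\end{thebibliography}

\end{document}
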